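# The Smallest Market for Collective Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindahl equilibrium solves any finite collective choice problem efficiently and equitably without transfers, but it uses one price for each agent and each social outcome. We determine how many prices are needed. Our main result shows that every environment has a unique smallest market which, with one entry fee per agent, implements all Lindahl equilibria. No smaller market implements even the Nash bargaining payoff. The prices of this canonical market also give the exact minimal message dimension among all regular mechanisms that deliver that payoff. On restricted preference domains, a market implements the Nash payoff if and only if it would always clear were money available. We compute the canonical market for assignment, two-sided matching and roommates, and characterize when anonymous prices and issue-by-issue prices suffice.

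## 1. Introduction

Suppose twenty colleagues must share twenty offices and no money may change hands. Gul and Pesendorfer (2020) offer a solution to this and every other finite collective choice problem. Everyone receives one unit of fiat money and buys lotteries over social outcomes at personal prices, and an auctioneer maximizes revenue. The resulting Lindahl equilibria are efficient, and their payoffs are exactly the equitable outcomes of the associated bargaining problem. The drawback is size: for the offices, the mechanism quotes more than $10^{19}$ prices. Gul and Pesendorfer show that prices for partners suffice in matching problems, and they end by asking when else a smaller set of markets will do.

We answer this question for all finite environments. For the offices, the answer is nineteen relative office prices and twenty *entry fees*. An agent's fee is a constant added to the price of everything she can buy.

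To see the role of fees, let there be two offices. Ann values the corner office at 2 and the other at 1; Bob values them at 1 and 0. Giving Bob the corner office maximizes the product of utilities and is a Lindahl allocation. Common prices cannot support it, since Ann could then afford Bob's office. Now charge 1 for the corner office and 0 for the other, and add a fee of 1 for Ann. Bob buys the corner office. Ann can have the other office for sure, or the corner office with probability one half and nothing otherwise. She is indifferent, so the market clears.

In general, call a price system *tight* if everything that any agent can buy is part of some revenue-maximizing social outcome. Equivalently, each agent pays for the revenue that her purchase displaces. The *canonical market* is the linear span of the tight price systems. It depends on the constraints and on what each agent cares about, but not on utilities. Our main result, Theorem 2, shows that a market implements all Lindahl equilibria if and only if it contains the canonical market. The same condition is necessary for implementing just one of them, the Nash bargaining payoff.

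Theorem 3 compares markets with arbitrary mechanisms. It gives the exact minimal dimension of a message space that delivers the Nash payoff, and tight prices attain it. If there is also one private prize to allocate, *every* efficient mechanism that gives each of the $n$ agents a $1/n$ share of her best utility needs nearly the same dimension. The Lindahl standard of equity then costs at most $n$ additional numbers.

Restrictions on preferences can shrink the market further. Theorem 1 shows that they help exactly as much as they would in an economy with money.

We give three applications.

- **Matching.** Two-sided matching needs one price per potential pair. In roommate problems with at least five agents, no partner price can be dropped.
- **Allocating goods.** Anonymous prices suffice if and only if the supply constraints form a polymatroid.
- **Public decisions.** Issue-by-issue prices suffice for all preferences if and only if the graph linking agents to their issues has no cycle. With binary issues, they always deliver the Nash payoff when utilities are supermodular, and this domain is maximal.

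### 1.1 Related Literature

The equilibrium concept is that of Gul and Pesendorfer (2020, 2025), and Lemma 1 repeats their argument for matching. Markets with fiat money originate with Hylland and Zeckhauser (1979). Gul, Pesendorfer and Zhang (2024) extend them to gross substitutes, Miralles and Pycia (2021) prove a second welfare theorem, and Garg, Goel and Plaut (2021) study issue prices for public decisions. Echenique, Erlanson and Vakarova (2026) use Lindahl prices to support envy-free combinatorial assignments. Agent-specific price terms like our fees arise in the optimality conditions of Nash bargaining models of matching (Hosseini and Vazirani 2022).

Two papers are closest to ours. Echenique, Miralles and Zhang (2021) obtain an efficient equal-income equilibrium by pricing the constraints of the feasible polytope. The idea of pricing constraints is theirs. We show that, with fees, it yields every Lindahl equilibrium, and we identify the prices that cannot be dispensed with. Nguyen and Teytelboym (2024) relate the existence of item prices with fiat money to their existence with transferable utility. Theorem 1 is a counterpart for arbitrary price spaces, including those with externalities. Its linear programming step follows Bikhchandani and Ostroy (2002). Roughgarden and Talgam-Cohen (2015) study obstacles to succinct prices when utility is transferable.

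Theorem 3 belongs to the theory of message spaces begun by Hurwicz (1977) and Mount and Reiter (1974), which Sato (1981) applied to classical Lindahl equilibrium. Its method, raising prices as far as possible and then mixing preference profiles, is that of Nisan and Segal (2006) and Segal (2007).

## 2. Environments and Markets

An *environment* consists of agents $N=\{1,\dots,n\}$, with $n\ge2$, and a finite set $K$ of social outcomes. Agent $i$ cares only about her *personal outcome* $x_i(j)\in X_i$, and every element of $X_i$ occurs for some $j\in K$. A personal outcome may be an office, a partner, a bundle, or all of $j$.

A lottery $q$ over $K$ induces a distribution $\xi_i(q)$ on each $X_i$. Let $Z$ be the polytope of all profiles $\xi(q)=(\xi_1(q),\dots,\xi_n(q))$. Let $V=\prod_i\mathbb R^{X_i}$. For $v\in V$, write $v\cdot\xi=\sum_i v_i\cdot\xi_i$ and
$$R(v)=\max_{j\in K}\sum_i v_i(x_i(j))=\max_{\xi\in Z}v\cdot\xi .$$
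An outcome attaining this maximum is *$v$-optimal*.

A *utility profile* is a vector $w\in V$ with $w_i\ge0$ and $w_i\neq0$ for all $i$. Disagreement yields zero. At prices $\pi\in V$, agent $i$ solves
$$\max_{\zeta\ge0}\ w_i\cdot\zeta\quad\text{subject to}\quad \pi_i\cdot\zeta\le1,\qquad \sum_x\zeta(x)\le1. \tag{1}$$

**Definition.** The pair $(\pi,q)$ is an *equilibrium* if $\pi\ge0$, each $\xi_i(q)$ is a cheapest solution of (1), and $\pi\cdot\xi(q)=R(\pi)$.

A *Lindahl equilibrium* is defined in the same way, except that each agent buys, and is quoted prices for, entire social outcomes.

**Lemma 1.** *A lottery $q$ is a Lindahl equilibrium allocation if and only if $(\pi,q)$ is an equilibrium for some $\pi\in V$.*

Proofs are in the appendix.

The *Nash payoff* is the unique feasible payoff vector that maximizes the product of expected utilities. By the first-order condition, a feasible vector $U\gg0$ is the Nash payoff if and only if
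$$R(w_1/U_1,\dots,w_n/U_n)\le n. \tag{2}$$
In that case the *Nash prices* $w/U=(w_i/U_i)_i$ form an equilibrium with any lottery that yields $U$. Indeed, each agent's utility is proportional to her expenditure, and revenue is $n$.

Let $F\subset V$ be the space of fees, that is, of vectors in which each $\pi_i$ is constant.

**Definition.** A *market* is a linear subspace $P$ with $F\subset P\subset V$. Its *size* is $\dim P-n$.

Concretely, a market is a list of goods $g$. Personal outcome $x$ of agent $i$ uses $a_g(i,x)$ units of good $g$ and costs
$$\pi_i(x)=f_i+\sum_g p_g\,a_g(i,x).$$
The size is the number of independent goods. Individual $p_g$ and $f_i$ may have either sign. A price system without fees becomes a market once fees are added, so our lower bounds on the number of goods apply to it too.

A market *supports* an allocation or a payoff if some equilibrium with $\pi\in P$ yields it.

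## 3. Markets With and Without Money

We first ask which markets work when preferences are known to lie in a given class.

**Definition.** A vector $\pi$ *covers* $v$ if $\pi\ge v$ and $R(\pi)=R(v)$. A market covers $v$ if one of its elements does.

Covering is competitive equilibrium with transferable utility. If $\pi$ covers $v$, then at any $v$-optimal outcome each agent maximizes $v_i-\pi_i$ and revenue is maximal. Conversely, competitive prices cover $v$ once each agent's surplus is added as a fee.

The demands that a market cannot distinguish from feasible ones form the set
$$Z_P=\{\xi\ge0:\ \text{for some } z\in Z,\ \ \pi\cdot\xi=\pi\cdot z\text{ for all }\pi\in P\}.$$
Since $P$ contains the fees, each $\xi_i$ in such a profile is a probability distribution.

**Lemma 2.** *(i) $P$ covers $v$ if and only if $v\cdot\xi\le R(v)$ for all $\xi\in Z_P$. (ii) If $(v,q)$ is an equilibrium and $\pi$ covers $v$, then $(\pi,q)$ is an equilibrium.*

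A *domain* is a product $D=\prod_iD_i\subset V$ in which each $D_i$ is nonempty and closed under the maps $v_i\mapsto av_i+b$, for $a\ge0$ and $b\in\mathbb R$.

We also use a variant of the environment in which one indivisible prize must be awarded, independently of $j$. In a *prize problem*, agent $i$'s utility is $v_i(x)+t_ib$, where $v_i\ge0$, $t_i>0$, and $b\in\{0,1\}$ indicates whether she wins. The market $P$ is then enlarged by one common price for the prize.

**Theorem 1.** *For any market $P$ and domain $D$, the following are equivalent:*

*(i) $P$ covers every $v\in D$.*

*(ii) $P$ supports the Nash payoff of every utility profile in $D$.*

*(iii) The enlarged market has an equilibrium in every prize problem with $v\in D$.*

To see why (i) implies (ii), cover the Nash prices and apply Lemma 2(ii). The converse takes more work. A failure of covering gives a point of $Z_P$ with a high *sum* of values, and without transfers this need not be a Pareto improvement. We pass to a minimal group of agents for whom the point is infeasible, and then shift utilities so that the point dominates the Nash payoff.

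Statement (iii) shows that the condition is not peculiar to the Nash payoff. One private prize makes it necessary for the existence of any equilibrium.

## 4. The Canonical Market

**Definition.** A vector $\pi\in V$ is *tight* if every personal outcome of every agent occurs in some $\pi$-optimal social outcome. The *canonical market* $P^*$ is the span of the set $T$ of tight vectors.

Equivalently, $\pi$ is tight if for all $i$ and $x$,
$$\pi_i(x)=R(\pi)-\max_{j:\,x_i(j)=x}\ \sum_{l\ne i}\pi_l(x_l(j)). \tag{3}$$
Thus each agent faces a Vickrey schedule, with the others' prices in the role of their values.

**Lemma 3.** *Every $v\in V$ is covered by a tight vector. A tight vector is covered only by itself.*

Theorem 2 is our main result.

**Theorem 2.** *For any market $P$, the following are equivalent:*

*(i) $P$ supports every Lindahl allocation of every utility profile.*

*(ii) $P$ supports the Nash payoff of every utility profile.*

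*(iii) $Z_P=Z$.*

*(iv) $P\supset P^*$.*

*In particular, $P^*$ is the unique smallest market that implements Lindahl equilibrium.*

For sufficiency, start from any Lindahl equilibrium and raise the prices of things nobody buys until they are tight. This disturbs neither demand nor supply. For necessity, Theorem 1 says that $P$ must cover every tight vector, and by Lemma 3 it can do so only by containing it.

Condition (iii) gives a way to find $P^*$. Suppose some linear constraints, together with the requirement that each $\xi_i$ be a distribution, describe $Z$. The market with one good per constraint satisfies (iii), so it contains $P^*$. To show that it equals $P^*$, it is enough to span it with tight vectors.

For example, if everyone cares about the entire outcome, then $\pi$ is tight exactly when $\sum_i\pi_i$ is constant. The canonical market then has size $(n-1)(|K|-1)$, and almost all Lindahl prices are needed.

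Could a mechanism that does not rely on prices do better? A *mechanism* has a message space $M$ and assigns a lottery to each message. Each agent accepts or rejects a message on the basis of her own utility. At every profile, some message must be accepted by all. The mechanism *delivers* a property if every unanimously accepted message yields a lottery with that property.

Some regularity is needed to prevent the encoding of many numbers in one. We call a mechanism *regular* if $M$ and the set of unanimously accepted profile–message pairs are semialgebraic. Its dimension is $\dim M$.

The set $T$ is a finite union of polyhedral cones, each containing $F$. Let $\delta=\dim T-n$. This is at most the size of $P^*$, with equality when all elements of $P^*$ are tight. Let $T_1$ be the set of tight $\pi\ge0$ for which some revenue-maximizing lottery costs every agent exactly 1.

**Theorem 3.** *(i) The minimal dimension of a regular mechanism that delivers the Nash payoff is exactly $\dim T_1$, and $\delta\le\dim T_1<\delta+n$.*

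*(ii) Consider a regular mechanism for prize problems that delivers Pareto efficiency and gives each agent at least $1/n$ of her highest utility. Its dimension is at least $\delta$. Some regular mechanism of dimension at most $\delta+n$ delivers the Nash payoff, and hence both properties.*

The lower bounds come from treating tight prices as utility profiles. Two such profiles cannot share a message, because that message would also be accepted when the two are mixed. The upper bounds use the market itself: a message announces a tight price system and lists what each agent buys.

## 5. Applications

### 5.1 Matching

In an *assignment problem*, $n$ agents receive $n$ distinct objects. In a *two-sided problem*, the sides have $a$ and $b$ agents, and any matching across sides is feasible. In a *roommate problem*, any two agents may match. In the last two cases, agents may remain single, and an agent's personal outcome is her partner.

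**Theorem 4.** *(i) In the assignment problem, the canonical market consists of one common price per object, plus fees. Its size is $n-1$.*

*(ii) In the two-sided problem, it consists of one payment $t_{im}$ per pair, plus fees. If $i$ and $m$ match, $i$ pays $f_i+t_{im}$ and $m$ pays $f_m-t_{im}$; a single agent pays only her fee. Its size is $ab$.*

*(iii) In the roommate problem with $n\ge5$, $P^*=V$. Its size is $n(n-1)$.*

*In (i) and (ii), $\delta$ equals the size.*

Part (i) identifies the gap between the two leading solutions to the assignment problem: Lindahl equilibria are Hylland–Zeckhauser equilibria with personal entry fees. Parts (ii) and (iii) show that the market for partners of Gul and Pesendorfer can be halved, apart from fees, when there are two sides. For roommates it cannot be reduced.

### 5.2 Allocating Goods at Anonymous Prices

Let all agents have the same set $X$ of personal outcomes. Let $Y\subset\mathbb Z_+^X$ be a set of supply vectors, each summing to $n$. An allocation is feasible if its vector of counts lies in $Y$. The *anonymous market* consists of the prices $\pi_i(x)=f_i+p(x)$.

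The set $Y$ is *polymatroidal* if, for some integer-valued submodular function $r$ with $r(\emptyset)=0$,
$$Y=\{y\in\mathbb Z^X:\ y(A)\le r(A)\text{ for all }A\subset X,\ \ y(X)=r(X)\}.$$
School capacities with nested regional caps are an example.

**Theorem 5.** *The anonymous market supports all Lindahl allocations of all utility profiles if and only if $Y$ is polymatroidal.*

When $Y$ is not polymatroidal, anonymous prices can still work on a restricted domain. For instance, item prices cover monotone gross substitutes valuations (Kelso and Crawford 1982). By Theorem 1, item prices and fees support the Nash payoff on that domain.

### 5.3 Public Decisions

Society must settle finitely many issues, each with at least two options. All combinations are feasible, and agent $i$ cares about the issues in $S_i$. In the *issue market*, each agent pays a sum of personal prices, one for the option chosen on each of her issues.

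Fix an agent $i$. Link two other agents if they share an issue outside $S_i$. For each connected component $C$ of the resulting graph, let
$$B_C=S_i\cap\bigcup_{l\in C}S_l .$$

**Theorem 6.** *(i) The price schedules that agent $i$ faces in $P^*$ are exactly the sums $\sum_C\varphi_C$, where $\varphi_C$ is any function of the decisions on $B_C$. Hence the issue market supports all Lindahl allocations of all profiles if and only if the bipartite graph joining agents to their issues is a forest.*

*(ii) With binary issues, the issue market supports the Nash payoff of every supermodular profile. If all agents care about all issues, this fails on every strictly larger domain.*

Thus an agent must be quoted a joint price for two issues only when a chain of other agents connects them. Part (ii) gives complements the role in public decisions that gross substitutes play for private goods (Gul and Stacchetti 1999).

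## 6. Conclusion

The number of prices in a Lindahl equilibrium is governed by the constraints that tie agents' personal outcomes together, not by the number of social outcomes. Once those constraints are priced, one fee per agent recovers every equitable outcome, and no smaller market does.

Two questions remain. First, without a prize we have not characterized the markets that merely have *some* equilibrium at every profile. Theorem 2 concerns markets that support the Nash payoff or all Lindahl allocations. Second, our bounds concern information rather than incentives. Agents take prices as given, and personal fees may be open to manipulation.

## 7. Appendix

### 7.1 Proofs of Lemmas 1–3

**Proof of Lemma 1.** Let $(\pi,q)$ be an equilibrium and charge $i$ the price $\pi_i(x_i(j))$ for outcome $j$. Her attainable utility–cost pairs are unchanged, as is the revenue of every outcome. So $q$ is a Lindahl allocation.

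Conversely, let $(p,q)$ be a Lindahl equilibrium and set $\pi_i(x)=\min\{p_i(j):x_i(j)=x\}$. If $q(j)>0$, then $p_i(j)=\pi_i(x_i(j))$, since otherwise $i$ could obtain the same utility more cheaply. Every $\zeta$ can be bought in the Lindahl market at cost $\pi_i\cdot\zeta$, so $\xi_i(q)$ is a cheapest solution of (1). Passing from $p$ to $\pi$ raises the revenue of no outcome and preserves it on the support of $q$. Hence $q$ maximizes revenue. ∎

**Proof of Lemma 2.** (i) Minimize $\rho$ over $\pi\in P$ and $\rho\in\mathbb R$, subject to $\pi\ge v$ and $\rho\ge\sum_i\pi_i(x_i(j))$ for all $j$. This linear program is feasible because $F\subset P$. Its value is at least $R(v)$, with equality exactly when $P$ covers $v$. Its dual maximizes $v\cdot\xi$ over $\xi\ge0$ and lotteries $q$, subject to $\pi\cdot\xi=\pi\cdot\xi(q)$ for all $\pi\in P$. The dual value is therefore $\max_{\xi\in Z_P}v\cdot\xi$.

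(ii) We have $R(v)=v\cdot\xi(q)\le\pi\cdot\xi(q)\le R(\pi)=R(v)$. So $q$ maximizes revenue at $\pi$, and no agent's expenditure changes. Since nothing has become cheaper, $\xi_i(q)$ remains a cheapest solution of (1). ∎

**Proof of Lemma 3.** Suppose that $x\in X_i$ occurs in no $v$-optimal outcome. Raise $v_i(x)$ until some outcome containing it reaches the value $R(v)$. The maximum is unchanged, and previously optimal outcomes remain optimal. Finitely many such steps produce a tight cover.

If $\pi$ covers $v$ and $j$ is $v$-optimal, then
$$R(v)=\sum_i v_i(x_i(j))\le\sum_i\pi_i(x_i(j))\le R(v).$$
So $\pi$ and $v$ agree on the personal outcomes in $j$. If $v$ is tight, they agree everywhere. ∎

### 7.2 Proofs of Theorems 1 and 2

We use the following consequence of (1). In equilibrium, a distribution that agent $i$ weakly prefers to her own costs at least as much as her own. One that she strictly prefers costs strictly more.

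**Lemma A1.** *Consider a prize problem with $0\le v\le1$ and $t_i=2n$ for all $i$. Suppose the distributions $\xi$ and the winning probabilities $\beta$ give each agent at least $1/n$ of her highest utility. If $\xi'$ is a profile of distributions with $v\cdot\xi'>v\cdot\xi$, then some mixture $\xi''$ of $\xi$ and $\xi'$, together with some winning probabilities $\beta''$, makes every agent strictly better off.*

**Proof.** Each agent's utility is at least 2, so $\beta_i\ge1/(2n)$. Let $\xi''=(1-\varepsilon)\xi+\varepsilon\xi'$ and $\gamma_i=v_i\cdot(\xi''_i-\xi_i)$. The average $\bar\gamma$ of the $\gamma_i$ is positive. For small $\varepsilon>0$, the numbers $\beta''_i=\beta_i+(\bar\gamma-\gamma_i)/(2n)$ form a probability vector. Each agent then gains $\bar\gamma$. ∎

**Proof of Theorem 1.**

*(i) implies (ii).* The Nash prices $w/U$ lie in $D$. Cover them by an element of $P$ and apply Lemma 2(ii).

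*(i) implies (iii).* Let $U$ be the Nash payoff of the prize problem. Let $\pi\in P$ cover $v/U$, and let $p=\max_it_i/U_i$. The prices $\pi_i(x)+pb$ are at least the Nash prices $(v_i(x)+t_ib)/U_i$. Both systems have maximal revenue $R(v/U)+p$. Apply Lemma 2(ii) to the enlarged environment.

*(ii) implies (i).* Suppose $v\in D$ is not covered. By Lemma 2(i), some $\xi'\in Z_P$ has $v\cdot\xi'>R(v)$. Let $y_i=v_i\cdot\xi'_i$. For nonempty $S\subset N$, define the closed convex set
$$B_S=\{s\in\mathbb R^S:\ \text{for some }\xi\in Z,\ \ s_i\le v_i\cdot\xi_i\text{ for all }i\in S\}.$$
Then $y\notin B_N$. Choose a minimal $S$ with $y_S\notin B_S$, and let $\tau>0$ be the smallest number such that $s=(y_i-\tau)_{i\in S}$ lies in $B_S$.

Let $\lambda\ge0$, $\lambda\ne0$, support $B_S$ at the boundary point $s$. Then $\lambda\cdot y_S$ exceeds the maximum of $\lambda$ on $B_S$. If some $\lambda_i$ were zero, this would give $y_{S\setminus i}\notin B_{S\setminus i}$, contrary to minimality. So $\lambda\gg0$. It follows that some $\xi^\circ\in Z$ has $v_i\cdot\xi^\circ_i=s_i$ for all $i\in S$.

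For large $c>0$, define a utility profile in $D$ by
$$w_i=\lambda_i(v_i-s_i)+c\quad(i\in S),\qquad w_i\equiv c\quad(i\notin S).$$
The profile $\xi^\circ$ gives every agent $c$, and $R(w)=nc$. By (2), the Nash payoff is $(c,\dots,c)$. The profile $\xi'$ gives $c+\lambda_i\tau$ to each $i\in S$ and $c$ to the others.

If an equilibrium $(\pi,q)$ with $\pi\in P$ yielded the Nash payoff, we would therefore have $\pi\cdot\xi'>\pi\cdot\xi(q)=R(\pi)$. This contradicts $\xi'\in Z_P$.

*(iii) implies (i).* Suppose $v\in D$ is not covered, and take $\xi'$ as above. After adding constants and rescaling all agents by a common factor, we may assume $0\le v\le1$. Let $t_i=2n$, and suppose there is an equilibrium with prices $\pi_i(x)+pb$, $\pi\in P$.

Maximal revenue is $R(\pi)+p$, and it is at most $n$. Since prices are nonnegative, no personal outcome costs more than $n$. Each agent can thus afford her best outcome with probability $1/n$, so Lemma A1 applies.

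It gives $\xi''\in Z_P$ and $\beta''$ that everyone strictly prefers to the equilibrium. Their total cost must then exceed equilibrium revenue. But that cost is $\pi\cdot\xi''+p\le R(\pi)+p$, a contradiction. ∎

**Proof of Theorem 2.** We show that each statement is equivalent to

$(*)$ $P$ covers every $v\in V$.

By Lemmas 1 and 2(ii), $(*)$ implies (i). Since the Nash payoff is a Lindahl payoff, (i) implies (ii). By Theorem 1 with $D=V$, (ii) implies $(*)$.

The set $Z_P$ contains the polytope $Z$. By Lemma 2(i) and the separation theorem, $(*)$ is equivalent to (iii). By Lemma 3, $(*)$ holds exactly when $P$ contains all tight vectors, which is (iv). ∎

### 7.3 Proof of Theorem 3

A semialgebraic map cannot raise dimension, and an injective one preserves it (Bochnak, Coste and Roy 1998, Theorem 2.8.8). Suppose no two profiles in a semialgebraic set $W$ have a unanimously accepted message in common. The set of accepted pairs $(w,m)$ with $w\in W$ projects onto $W$ and projects injectively into $M$. Hence $\dim M\ge\dim W$.

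*Part (i), lower bound.* Regard each $\pi\in T_1$ as a utility profile. It has a feasible payoff $(1,\dots,1)$ and satisfies $R(\pi)=n$, so this is its Nash payoff.

Suppose a message with lottery $q$ is accepted at both $\pi,\pi'\in T_1$. It is then accepted at the mixed profile $(\pi'_i,\pi_{-i})$, where $q$ again gives every agent 1. By (2), $R(\pi'_i,\pi_{-i})\le n$. Every $x\in X_i$ occurs in a $\pi$-optimal outcome, so
$$n+\pi'_i(x)-\pi_i(x)\le n .$$
Thus $\pi'\le\pi$, and by symmetry $\pi'=\pi$. Hence $\dim M\ge\dim T_1$.

*Part (i), upper bound.* A message is a pair $(\pi,\sigma)$. Here $\pi\in T_1$, and $\sigma_i$ is the support of $\xi_i(q)$ for some revenue-maximizing $q$ that costs every agent 1. Assign one such $q$ to the message. Agent $i$ accepts if, for some $\alpha_i>0$, we have $w_i\le\alpha_i\pi_i$, with equality on $\sigma_i$.

If all accept, the payoff is $\alpha$ and $R(w/\alpha)\le R(\pi)=n$. So $\alpha$ is the Nash payoff. At any profile, a tight cover of the Nash prices, together with the supports of a Nash allocation, is an accepted message. The mechanism is regular. There are finitely many $\sigma$, so its dimension is $\dim T_1$.

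*Bounds on $\dim T_1$.* The set $T_1$ lies in $\{\pi\in T:R(\pi)=n\}$. Fees shift $R$ and preserve $T$, so this slice has dimension $\delta+n-1$.

Next, take a tight vector in which each $\pi_i$ varies by at most 1. Adding fees so that a given optimal outcome costs everyone 1 produces an element of $T_1$. The image of $T_1$ in $V/F$ therefore has dimension $\delta$.

*Part (ii), lower bound.* Let $W$ consist of the prize problems in which $t_i=2n$ and $v$ is tight, with $\min_xv_i(x)=0$ and $v_i\le1$ for all $i$. Then $\dim W=\delta$.

Suppose one message, inducing the distributions $\xi$, is accepted at $v$ and $v'$. It is then accepted at all mixed profiles. By efficiency and Lemma A1, $\xi$ maximizes the sum of values over $Z$ at each of them. Let $\mu=(v'_i-v_i)\cdot\xi_i$. Using tightness of $v$, for every $x\in X_i$,
$$R(v)+\mu=R(v'_i,v_{-i})\ge R(v)+v'_i(x)-v_i(x).$$
So $v'_i-v_i\le\mu$. Exchanging $v$ and $v'$ gives $v_i-v'_i\le-\mu$. Hence $v'_i-v_i$ is constant, and the normalization makes it zero. Thus $\dim M\ge\delta$.

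*Part (ii), upper bound.* Use the mechanism of part (i) with prices $\pi_i(x)+pb$, where $\pi\in T$ and $R(\pi)+p=n$. Such prices cover the Nash prices, as in the proof of Theorem 1, and they form a set of dimension $\delta+n$. The Nash payoff is efficient. By (2), no outcome gives agent $i$ more than $nU_i$. ∎

### 7.4 Proofs of Theorems 4–6

**Proof of Theorem 4.** In (i) and (ii), let $P$ be the stated market. Every element of $P$ gives all outcomes the same revenue and is therefore tight. So $P\subset T\subset P^*$.

In (i), $Z_P$ is the set of doubly stochastic matrices. In (ii), it consists of the profiles of distributions with $\xi_i(m)=\xi_m(i)$ for every pair. Integrality of the bipartite matching polytope gives $Z_P=Z$ in both cases. By Theorem 2, $P=T=P^*$. The sizes follow by counting; in (i), a common shift of all object prices is a fee.

In (iii), normalize by fees so that being single is free. Vectors with $\pi_i(m)=-\pi_m(i)$ give constant revenue and are tight.

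For a triple $A$ of agents, set $\pi_i(m)=1/2$ for distinct $i,m\in A$, and set all other prices to zero. The optimal matchings are those containing a pair within $A$. Any one pair or single agent is part of such a matching, so this vector is tight.

It remains to show that the triples span all functions on unordered pairs. Suppose $h$ is a function on pairs that sums to zero on every triple. For distinct agents $a,b,c,d$, add the equations for $abc$ and $abd$ and subtract those for $acd$ and $bcd$. This gives $h(ab)=h(cd)$. When $n\ge5$, any two pairs are joined by a chain of successively disjoint pairs. So $h$ is constant, and hence zero. ∎

**Proof of Theorem 5.** For the anonymous market, $Z_P$ consists of the profiles of distributions with $\sum_i\xi_i\in\operatorname{conv}Y$. By Theorem 2, we must show that $Z_P=Z$ exactly when $Y$ is polymatroidal. We use two known facts.

- An integral polymatroid has an integral base polytope, and the intersection of two such base polytopes has integral vertices (Edmonds 1970).
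- A polytope with integral vertices is the base polytope of an integer-valued submodular function if each of its edges is parallel to a difference of two unit vectors (Fujishige 2005, Section 17).

Let $Y$ be polymatroidal, with $r(A)=\max_{y\in Y}y(A)$. Define two rank functions on subsets of $N\times X$. The first counts the agents that appear in the subset. The second is $r$ of the set of personal outcomes that appear. Then $Z_P$ is the intersection of their base polytopes. Its vertices are integral and are therefore feasible allocations. So $Z_P=Z$.

Conversely, let $Z_P=Z$. Distribute the units of any integer point of $\operatorname{conv}Y$ among the agents. The resulting deterministic profile lies in $Z_P=Z$, so the point belongs to $Y$.

Now let $y,y'$ be consecutive integer points on an edge of $\operatorname{conv}Y$, and let $m$ be their coordinatewise minimum. List the units of $y-m$ as $a_1,\dots,a_s$ and those of $y'-m$ as $b_1,\dots,b_s$. No personal outcome appears in both lists. Suppose $s\ge2$, and define $\xi$ as follows:

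- agent 1 receives $a_1$ or $a_2$, with equal probability;
- agent 2 receives $b_1$ or $b_2$, with equal probability;
- agent $l$, for $3\le l\le s$, receives $a_l$ or $b_l$, with equal probability;
- the remaining agents receive the units of $m$.

Then $\sum_i\xi_i=(y+y')/2$, so $\xi\in Z_P=Z$. Every allocation in a lottery yielding $\xi$ has its counts on the edge, and so has counts $y+t(y'-y)$ for an integer $t$. Agent 1's outcome exceeds the supply in $m$, which forces $t<1$. Agent 2's outcome similarly forces $t>0$. This is impossible.

Hence $s=1$ on every edge. So $\operatorname{conv}Y$ is an integral base polytope, and $Y$ is its set of integer points. ∎

**Proof of Theorem 6.** (i) Different components share no issue outside $S_i$. The maximum in (3) therefore separates across components, and the term for $C$ depends only on the decisions on $B_C$. So every schedule in $P^*$ has the stated form.

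For the converse, fix $C$ and a vector $b$ of decisions on $B_C$. We construct $v_{-i}$ such that the others' maximal total value, given $x\in X_i$, is
$$m(x)=\text{constant}+\mathbf 1[x\text{ agrees with }b].$$
Set $v_l=0$ for $l\notin C\cup\{i\}$. If $C=\{l\}$, let $v_l$ be the indicator of agreement with $b$.

If $|C|\ge2$, every member of $C$ has an issue outside $S_i$. Choose two vectors $a^0,a^1$ of decisions on the issues outside $S_i$ that differ on every issue. For $l\in C$, let $v_l$ equal

- $2+1/|C|$ if the decisions on her issues agree with both $a^0$ and $b$;
- $2$ if the decisions on her issues outside $S_i$ agree with $a^1$;
- $0$ otherwise.

If some member receives 0, the total is below $2|C|$. If none does, connectedness puts all members in the same case. So $m(x)=2|C|+\mathbf 1[x\text{ agrees with }b]$.

Set $v_i=-m$. Every $x\in X_i$ then occurs in a $v$-optimal outcome. By the proof of Lemma 3, a tight cover $\pi$ of $v$ has $\pi_i=-m$. These schedules and the constants span all the stated sums.

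By Theorem 2, the issue market therefore works exactly when every $B_C$, for every agent, has at most one issue. Two issues in $B_C$ lie on a cycle through $i$. Conversely, follow a cycle from $i$ through one of her issues until it next meets an issue in $S_i$. The agents along the way lie in one component $C$, and both issues lie in $B_C$.

(ii) Let $P$ be the issue market and let $\xi\in Z_P$. There are numbers $y_h$ such that each $\xi_i$ adopts each issue $h\in S_i$ with probability $y_h$. Draw $\theta$ uniformly from $[0,1]$ and adopt $h$ if $\theta\le y_h$. Among all distributions with these marginals, this one maximizes the expectation of every supermodular function (Lovász 1983). So $v\cdot\xi\le R(v)$ for all supermodular $v$, and Lemma 2(i) and Theorem 1 apply.

For maximality, suppose agent 1's domain also contains a function $v_1$ that is not supermodular. Then there are two issues, and a setting of the remaining issues, at which
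$$\Delta=v_1(1,0)+v_1(0,1)-v_1(0,0)-v_1(1,1)>0 .$$
Let $v_2$ be the negative of this function of the two issues, minus a large penalty for each remaining issue that departs from the setting. Then $v_2$ is supermodular. Give all other agents zero values, so that $R(v)=0$.

Keep the remaining issues at their setting. Give agent 1 an equal mixture of $(1,0)$ and $(0,1)$, and give everyone else an equal mixture of $(0,0)$ and $(1,1)$. This profile lies in $Z_P$ and has total value $\Delta/2>0$. So $v$ is not covered, and Theorem 1 completes the proof. ∎
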